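\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage,times}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{condition}[theorem]{Condition}

\newcommand{\E}{\operatorname{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\est}{\hat{n}_P}

\title{A Short Analysis of the Theta-Sketch Framework}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Theta-Sketch Framework of Dasgupta, Lang, Rhodes, and Thaler estimates
distinct counts over $m$ distributed streams by merging one sample from each.
Its main theorem says that, for a broad class of sampling rules, the merged
estimate is unbiased and has no more variance than the estimate from a single
sketch of the concatenated streams. We give a short proof of this theorem
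under its original hypotheses. One integration, over a single hash value,
shows that the first estimate is a conditional expectation of the second.
The proof computes no variances or covariances, and it extends the comparison
from squared error to every convex loss.
\end{abstract}

\section{Introduction}

Suppose that each of $m$ servers sees a stream of user identifiers, and has
room to keep only those whose hash values fall below a threshold of its own
choosing. An analyst later asks how many distinct users with some property
$P$ were seen anywhere. A natural response is to pool the samples, cut them
back to the smallest of the $m$ thresholds, count the surviving users with
property $P$, and divide by that threshold. Is this answer right on average?
Is it as accurate as the answer from one server that saw all of the traffic?

The difficulty is that the thresholds depend on the very hash values that
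they filter. Dasgupta, Lang, Rhodes, and Thaler~\cite{DLRT} showed that a
condition called \emph{$1$-Goodness} settles the first question in the
affirmative, and that together with \emph{monotonicity} it also settles the
second. Our goal is a simpler proof of this result, which is stated in full
as Theorem~\ref{thm:main}.

\medskip
\noindent\textbf{Avoiding Pairs of Identifiers.}
Most of the work in~\cite{DLRT} goes into the variance bound. Each estimate is
a sum of dependent terms, one per identifier, and expanding its variance
requires knowing how a threshold reacts when two hash values move together.
We compare the two estimates directly. Let one hash value vary, and freeze
the rest. The corresponding terms of the two estimates are then both
probability densities, and both are supported on an interval on which the
merged threshold and the merged set of identifiers stay constant. It follows
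that the merged estimate is a conditional expectation of the single-server
estimate, and taking a conditional expectation cannot increase variance.

\section{Preliminaries, Background, and Contributions}

\subsection{Notation and Assumptions}

\noindent\textbf{Streams.}
Let $A_1,\dots,A_m$ be finite streams of identifiers from $[n]$. Their
concatenation is $A^*=A_1\circ\dots\circ A_m$, and $U$ is the set of
identifiers occurring in $A^*$. A \emph{property} is a fixed set
$P\subseteq[n]$. The quantity to be estimated is $n_{P,U}:=|P\cap U|$.

\medskip
\noindent\textbf{Hash Values and Thresholds.}
As in~\cite{DLRT}, the hash values $x_\ell=h(\ell)$ are independent and
uniform on $(0,1)$, and all streams share the function $h$. A
\emph{threshold} is a measurable function $\theta$ of $(x_\ell)_{\ell\in U}$
with values in $(0,1]$. It determines a sample, per-identifier estimates, and
an estimate of $n_{P,U}$:
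\[
S(\theta):=\{\ell\in U: x_\ell<\theta\},\qquad
V_\ell(\theta):=\frac{\one[x_\ell<\theta]}{\theta},\qquad
\est(\theta):=\frac{|P\cap S(\theta)|}{\theta}
=\sum_{\ell\in P\cap U}V_\ell(\theta).
\]
For us a sample is a set of \emph{identifiers}, with no hash values attached.
Counting hash values instead, as~\cite{DLRT} does, gives the same estimate
with probability $1$. Variances are written $\sigma^2$ and may be infinite.

\subsection{Prior Art: Proofs of the Variance Bound}
\label{sec:prior}

\noindent\textbf{The Original Proof.}
The argument in \cite[Appendix~A]{DLRT} generalizes Cohen and Kaplan's
analysis of bottom-$k$ sketches~\cite{CK}. It introduces a bivariate
condition, $2$-Goodness, and derives it from $1$-Goodness by means of two
lemmas. A double integral then shows that the $V_\ell$ are uncorrelated.
Finally, the conditional variance of each $V_\ell$ is computed, and the two
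estimators are compared term by term.

\medskip
\noindent\textbf{Substitutable Thresholds.}
The shortest earlier route that we know of comes from Ting's theory of
adaptive threshold sampling \cite[Section~2.6]{Ting}. For rules that are
non-decreasing in the hash values, a brief induction passes from moving one
sampled hash value to moving any number of them. A substitution theorem for
polynomials in the inclusion indicators then supplies a variance formula.
This streamlines the step from one identifier to two, but a proof along these
lines still expands the square, removes the cross terms, and compares what
remains. Our proof needs none of these steps.

\subsection{Definition of the Theta-Sketch Framework}

\begin{definition}[\cite{DLRT}]\label{def:framework}
A \emph{threshold choosing function} (TCF) $T$ assigns to each size parameter
$k$ and stream $A$ a threshold $T(k,A,h)$ that depends on $h$ only through
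the hash values of identifiers in $A$. Given TCFs $T^{(j)}$ and parameters
$k_j$, the sketch of $A_j$ consists of
\[
\theta_j:=T^{(j)}(k_j,A_j,h),\qquad S_j:=\{\ell\in A_j: x_\ell<\theta_j\}.
\]
The merged sketch consists of
\[
\theta_U:=\min_j\theta_j,\qquad
S_U:=\{\ell\in S_1\cup\dots\cup S_m: x_\ell<\theta_U\},
\]
and the framework outputs $|P\cap S_U|/\theta_U$.
\end{definition}

If $\ell\in A_j$ and $x_\ell<\theta_U$, then $\ell\in S_j$. Hence
$S_U=S(\theta_U)$, and the output is $\est(\theta_U)$. When all streams use
the same $T$ and $k$, the benchmark is the estimate $\est(\theta^*)$ from one
sketch of $A^*$, where $\theta^*:=T(k,A^*,h)$.

\subsection{Summary of Contributions}

We (1) identify a conditional expectation identity between any two ordered
$1$-Good thresholds, (2) obtain from it a self-contained proof of the main
theorem of~\cite{DLRT}, and (3) deduce that the comparison holds for all
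convex losses. The only outside facts used in the proof of the theorem are
Tonelli's theorem and the conditional form of Jensen's inequality.

\section{Analysis of the Theta-Sketch Framework}

\noindent\textbf{Section Outline.}
Section~\ref{sec:good} recalls $1$-Goodness, and Section~\ref{sec:min} checks
that merging preserves it. Section~\ref{sec:key} contains the new step, and
Section~\ref{sec:main} completes the proof. Section~\ref{sec:sets} treats set
operations other than union.

\subsection{Definition of $1$-Goodness}
\label{sec:good}

\begin{condition}[$1$-Goodness \cite{DLRT}]\label{cond:good}
A threshold $\theta$ is \emph{$1$-Good} if, for every identifier $\ell$ and
every fixed assignment of hash values to the other identifiers, there is a
\emph{cutoff} $F\in(0,1]$ such that
\begin{equation}\label{eq:good}
\theta=F \ \text{ whenever } x_\ell<F,
\qquad\text{and}\qquad
\theta\le x_\ell \ \text{ whenever } x_\ell\ge F.
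\end{equation}
A TCF is $1$-Good if all of the thresholds that it assigns are $1$-Good.
\end{condition}

In~\cite{DLRT} this is required only of identifiers in the stream being
sketched. The two versions are equivalent, because a threshold that does not
depend on $x_\ell$ satisfies~\eqref{eq:good} with its own value as the
cutoff.\footnote{Positivity of $F$ is part of the hypothesis in~\cite{DLRT},
where $F$ is itself called a threshold and is explicitly placed in $(0,1]$ in
Appendix~A.3. Allowing $F=0$ would admit $\theta=\min_\ell x_\ell$, whose
sample is always empty.}

\subsection{Merging Preserves $1$-Goodness}
\label{sec:min}

The following lemma and its argument are from \cite[Theorem~3.9]{DLRT}.

\begin{lemma}\label{lem:min}
If $\theta_1,\dots,\theta_m$ are $1$-Good, then so is
$\theta_U=\min_j\theta_j$.
\end{lemma}

\begin{proof}
Fix all hash values but $x_\ell$. Let $F_1,\dots,F_m$ be the cutoffs, and let
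$F_i$ be the smallest. If $x_\ell<F_i$, then $\theta_j=F_j$ for all $j$, so
$\theta_U=F_i$. If $x_\ell\ge F_i$, then $\theta_U\le\theta_i\le x_\ell$.
\end{proof}

\subsection{Raising a $1$-Good Threshold Averages the Estimate}
\label{sec:key}

\begin{lemma}\label{lem:key}
Let $\theta'$ and $\theta$ be $1$-Good thresholds with $\theta'\le\theta$
pointwise. Then $\est(\theta')$ and $\est(\theta)$ both have mean $n_{P,U}$,
and
\[
\E\bigl(\est(\theta')\mid\theta,S(\theta)\bigr)=\est(\theta)
\quad\text{almost surely.}
\]
\end{lemma}

\begin{proof}
Let $G$ be the indicator of any event determined by the pair
$(\theta,S(\theta))$. Fix $\ell\in U$ and all hash values but $x_\ell$, and
let $F'$ and $F$ be the cutoffs of $\theta'$ and $\theta$. Taking $x_\ell$
below both cutoffs gives $F'=\theta'\le\theta=F$. By~\eqref{eq:good},
\[
V_\ell(\theta')=\frac{\one[x_\ell<F']}{F'}
\qquad\text{and}\qquad
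V_\ell(\theta)=\frac{\one[x_\ell<F]}{F}.
\]
As functions of $x_\ell$, both integrate to $1$ and vanish outside $(0,F)$.
For every $x_\ell\in(0,F)$ we have
\[
\theta=F \qquad\text{and}\qquad
S(\theta)=\{\ell\}\cup\{i\in U\setminus\{\ell\}: x_i<F\},
\]
so $G$ takes a single value $c$ on this interval. Therefore
\begin{equation}\label{eq:key}
\int_0^1 V_\ell(\theta')\,G\,dx_\ell \;=\; c \;=\;
\int_0^1 V_\ell(\theta)\,G\,dx_\ell .
\end{equation}
Now average~\eqref{eq:key} over the other hash values and sum over
$\ell\in P\cap U$. For $G\equiv1$ we have $c=1$, so both estimates have mean
$n_{P,U}$. For general $G$ we get
$\E(\est(\theta')\,G)=\E(\est(\theta)\,G)$. Since $\est(\theta)$ is a function
of $(\theta,S(\theta))$, this is the defining property of the claimed
conditional expectation.
\end{proof}

\subsection{Unbiasedness and the Variance Bound}
\label{sec:main}

\begin{condition}[Monotonicity \cite{DLRT}]\label{cond:mono}
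A TCF $T$ is \emph{monotone} if $T(k,B\circ A\circ C,h)\le T(k,A,h)$ for all
$k$ and $h$ and all (possibly empty) streams $A,B,C$.
\end{condition}

Part~(a) below is the unbiasedness guarantee of
\cite[Theorems~3.9 and~3.10]{DLRT}, with $m=1$ as the single-stream case.
Part~(b) is \cite[Theorem~3.12]{DLRT}.

\begin{theorem}\label{thm:main}
Let $A_1,\dots,A_m$ be any streams and let $P$ be any property.
\begin{enumerate}
\item[(a)] If each $A_j$ is sketched with its own $1$-Good TCF and its own
size parameter, then $\E(\est(\theta_U))=n_{P,U}$.
\item[(b)] If $A_1,\dots,A_m$ and $A^*$ are all sketched with the same
$1$-Good, monotone TCF and the same size parameter, then
$\sigma^2(\est(\theta_U))\le\sigma^2(\est(\theta^*))$.
\end{enumerate}
\end{theorem}

\begin{proof}
The threshold $\theta_U$ is $1$-Good by Lemma~\ref{lem:min}, so
Lemma~\ref{lem:key} with $\theta'=\theta=\theta_U$ gives~(a).

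In~(b), each $A_j$ is a contiguous piece of $A^*$, so monotonicity gives
$\theta^*\le\theta_j$ for all $j$, that is, $\theta^*\le\theta_U$. By
Lemma~\ref{lem:key}, both estimates have mean $n_{P,U}$, and
\begin{equation}\label{eq:rb}
\est(\theta_U)=\E\bigl(\est(\theta^*)\mid\theta_U,S_U\bigr).
\end{equation}
Jensen's inequality now yields
\[
(\est(\theta_U)-n_{P,U})^2\le
\E\bigl((\est(\theta^*)-n_{P,U})^2\mid\theta_U,S_U\bigr),
\]
and taking expectations proves~(b), whether or not the variances are finite.
\end{proof}

This completes the proof of the main theorem. Equation~\eqref{eq:rb} also
gives the following strengthening.

\begin{corollary}\label{cor:convex}
In the setting of Theorem~\ref{thm:main}(b), every convex
$\varphi:\mathbb{R}\to\mathbb{R}$ satisfies
$\E\varphi(\est(\theta_U))\le\E\varphi(\est(\theta^*))$. If
$\sigma^2(\est(\theta^*))$ is finite, then
\[
\sigma^2(\est(\theta^*))-\sigma^2(\est(\theta_U))
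=\E\bigl((\est(\theta^*)-\est(\theta_U))^2\bigr),
\]
so the variance bound is strict unless the two estimates agree almost surely.
\end{corollary}

\begin{proof}
Apply Jensen's inequality for $\varphi$ to~\eqref{eq:rb} for the first claim,
and the law of total variance for the second.
\end{proof}

In particular, with $\varphi(t)=e^{\lambda t}$, any Chernoff bound derived
from the moment generating function of $\est(\theta^*)$ holds for the merged
estimate as well.

\medskip
\noindent\textbf{On the Applicability of Theorem~\ref{thm:main}.}
Monotonicity was used only to obtain $\theta^*\le\theta_U$ for the streams at
hand. The proof therefore covers every instantiation for which~\cite{DLRT}
verifies the hypotheses: the K'th Minimum Value (KMV) sketch, Adaptive
Sampling, and pKMV on arbitrary streams, and the Alpha Algorithm on pairwise
disjoint streams. We do not revisit the analyses of these individual
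algorithms.

\medskip
\noindent\textbf{Is Zero Covariance Hidden in the Proof?}
It is not, since Lemma~\ref{lem:key} applies even to a threshold for which
the $V_\ell$ are correlated. Take $U=\{1,2\}$ and $\theta=\max(x_1,x_2)$,
which is KMV with $k=1$. This threshold is $1$-Good, the cutoff for each
identifier being the hash value of the other. The two identifiers are never
sampled together, so $\E(V_1V_2)-\E(V_1)\E(V_2)=-1$. (The variances here are
infinite. The pairwise argument of~\cite{DLRT} excludes this boundary case,
because it evaluates the TCF at hash values equal to $0$ and takes the result
to be positive.)

\subsection{Handling Other Set Expressions}
\label{sec:sets}

The reduction used in~\cite{CK,DLRT} applies without change. Let
$Q\subseteq U$ be formed from $A_1,\dots,A_m$ by unions, intersections, and
differences. Because $S_j\cap S_U=A_j\cap S_U$ for every $j$, the same
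expression applied to the sets $S_j\cap S_U$ produces $Q\cap S_U$. The
sketches thus determine
\[
|P\cap Q\cap S_U|/\theta_U=\hat{n}_{P\cap Q}(\theta_U).
\]
Theorem~\ref{thm:main} and Corollary~\ref{cor:convex}, with the property
$P\cap Q$, apply to this estimate of $|P\cap Q|$.

\section{Other Related Work}

\noindent\textbf{Freezing All Hash Values but One.}
This device is standard. It is used to prove unbiasedness for priority
sampling~\cite{DLT}, for bottom-$k$ sketches~\cite{CK}, and for theta
sketches. In particular, the case $G\equiv1$ of~\eqref{eq:key} is the
unbiasedness argument of~\cite{DLRT}. What we add is the observation that the
factor $G$ can be carried through the same integral. For variance, all of
these papers go on to consider pairs of identifiers, as does the simplified
analysis of priority sampling by Daliri et al.~\cite{DFMSZ}.

\medskip
\noindent\textbf{Conditioning to Reduce Variance.}
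The passage from~\eqref{eq:rb} to a variance bound is the classical
Rao--Blackwell argument~\cite{Rao,Blackwell}. Cohen~\cite{Cohen} applies the
Rao--Blackwell theorem to cardinality estimation from a single bottom-$k$
sketch. Cohen and Kaplan \cite[Lemma~2.1]{CK} use convexity to compare the
variances of two estimates for one identifier, through nested partitions of
the sample space chosen for that identifier. In Lemma~\ref{lem:key} the
conditioning is the same for all identifiers, which is why it passes to their
sum. We have not found identity~\eqref{eq:rb} in the earlier literature.

\medskip
\noindent\textbf{Martingales.}
As a deterministic threshold $t$ decreases, $\est(t)$ is a martingale. This
fact underlies the optional stopping proof of the Benjamini--Hochberg theorem
by Storey, Taylor, and Siegmund~\cite{STS}, which Wang~\cite{Wang} presents
alongside a leave-one-out proof. Ting~\cite{Ting} shows that thresholds
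defined by stopping times are substitutable. Lemma~\ref{lem:key} has the form
of an optional stopping identity. Deriving it that way would require showing
that $1$-Good thresholds are stopping times, and controlling the martingale
near $t=0$, where it is not uniformly integrable. Equation~\eqref{eq:key}
makes both tasks unnecessary.

\end{document}
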